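\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\band}{\textsc{and}}
\newcommand{\bor}{\textsc{or}}

\title{Embedding arbitrary cellular automata\\ into the two-dimensional sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sandpile automaton of Bak, Tang, and Wiesenfeld, all cells of the square
lattice that hold at least four grains simultaneously pass one grain to each
neighbor. Planarity has long stood in the way of computing with this rule. We
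show that it is intrinsically universal: after a rescaling of space and time, it
simulates every two-dimensional cellular automaton. This can be done with an
average of $\rho$ grains per cell, for rational $\rho$, if and only if
$2<\rho<3$ or $4<\rho<5$. Predicting the automaton on a torus, with the time
given in binary, is $\PSPACE$-complete at these densities and lies in $\Ptime$
at all others. Universality and $\PSPACE$-completeness also hold for the Moore
neighborhood, for every other symmetric neighborhood that spans the plane, and
for the fungal automaton with update sequence $HV$.
\end{abstract}

\section{Introduction}

The sandpile automaton of Bak, Tang, and Wiesenfeld \cite{BTW} has the states
$0,\dots,7$ and a single rule. In each step, every cell of $\Z^2$ with four or
more grains \emph{topples} and passes one grain to each of its four neighbors.
How much this rule can compute is an old question; see the survey of Formenti
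and Perrot \cite{FP}.

The answer is known in the other dimensions. Predicting the final configuration
is in $\NC$ in dimension one and $\Ptime$-complete from dimension three on
\cite{MN}. Sandpiles simulate Turing machines on $\Z^3$ \cite{Cairns} and on
graphs built for the purpose \cite{GM97}. In dimension two, much of the evidence
has pointed the other way. Gajardo and Goles \cite{GG} proved that two signals
cannot cross in a stable configuration, for either the von Neumann or the Moore
neighborhood. Concha-Vega and Perrot \cite{CP} ruled out their timed crossovers
for planar neighborhoods. Lupercio \cite{Lup} showed that, after finitely many
grains are added to a periodic background, one can decide whether a cell topples
a given number of times. On tori, simulations find attractors of short period
\cite{BCFV}.

These obstacles have motivated the study of variants. In a \emph{fungal
automaton}, grains move horizontally in some steps and vertically in others, as
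prescribed by an update sequence. Prediction for polynomially many steps was
shown to be $\Ptime$-complete for the sequence $H^4V^4$ by Goles et al.\
\cite{Goles20}, for $HV$ by Modanese and Worsch \cite{MW}, and then for every
sequence containing both letters \cite{Goles26}. Each of these constructions
evaluates one circuit once. The last paper points out that no way of
implementing fungal automata in the ordinary sandpile is known.

We show that the ordinary sandpile implements every two-dimensional cellular
automaton (CA), and we determine the densities of sand at which it does so. The
notion of simulation is recalled in Section~\ref{sec:defs}.

\begin{theorem}\label{thm:univ}
Let $\rho\in[0,7]$ be rational. The two-dimensional sandpile automaton simulates
every two-dimensional CA at density $\rho$ if and only if $2<\rho<3$ or
$4<\rho<5$. In particular, it is intrinsically universal.
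\end{theorem}

The same two intervals govern the complexity of prediction.

\begin{theorem}\label{thm:pred}
Fix a rational $\rho\in[0,7]$ and consider the following problem.

\textbf{Given} a configuration of the $n\times n$ torus ($n\ge3$) with
$\lfloor\rho n^2\rfloor$ grains, a cell $y$, and a time $T$ in binary,

\textbf{decide} whether $y$ holds at least four grains after $T$ steps.

\noindent The problem is $\PSPACE$-complete if $2<\rho<3$ or $4<\rho<5$.
For every other $\rho$ it is in $\Ptime$.
\end{theorem}

The construction depends very little on the lattice.

\begin{theorem}\label{thm:other}
The following automata are intrinsically universal, and their prediction problems
on tori (time in binary, any number of grains) are $\PSPACE$-complete:
\begin{enumerate}
\item[(a)] the sandpile automaton of any finite symmetric neighborhood in $\Z^2$
that is not contained in a line, for example the Moore neighborhood;
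\item[(b)] the fungal automaton with update sequence $HV$.
\end{enumerate}
\end{theorem}

These theorems concern the evolution of the automaton in time. They do not settle
the question of Moore and Nilsson \cite{MN} whether the \emph{final}
configuration of a two-dimensional sandpile can be computed in $\NC$, since our
configurations never stabilize.

\subsection{Simulations and Boolean networks}\label{sec:defs}

We identify a CA with state set $Q$ with its global map
$A\colon Q^{\Z^2}\to Q^{\Z^2}$. A CA $F$ with state set $S$ \emph{simulates} $A$
if there are integers $m,\tau\ge1$ and an injective map
$\varphi\colon Q\to S^{m\times m}$ such that
\[
 F^\tau(\varphi(a))=\varphi(A(a))\qquad\text{for all }a\in Q^{\Z^2}.
\]
Here $\varphi(a)$ is obtained by replacing each cell of $a$ with the
corresponding $m\times m$ \emph{block}. A CA that simulates every two-dimensional
CA is \emph{intrinsically universal} \cite{Oll}. If the states count grains and
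every block $\varphi(q)$ contains $\rho m^2$ grains, the simulation is \emph{at
density $\rho$}. Configurations of the $n\times n$ torus are the same thing as
configurations of $\Z^2$ with period $n$ in both directions, so a simulation
also applies to tori.

A \emph{network} is a directed graph, possibly infinite and with cycles, whose
nodes are of three kinds. A \emph{copy node} has one input and one output, a
\emph{branch} has one input and two outputs, and a \emph{gate} (\band{} or
\bor) has two inputs and one output. A \emph{state} $x$ assigns a bit to each
node. In one \emph{update}, all gates apply their function to the bits of their
inputs, and all other nodes take over the bit of their input. We write $\B(x)$
for the result of one update of the network $\B$. A network drawn in the plane is
\emph{periodic} under a lattice of rank two if the network and its drawing are
invariant under the lattice and there are finitely many nodes and edges per
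period.

\subsection{Challenges}

Reusable monotone gates, wires, and crossings suffice for intrinsic universality;
see, e.g., \cite{GMPT}. The usual sandpile wire, a row of cells with three
grains, is not reusable. A signal pushes sand out of it, and this sand can only
come back if the surrounding cells topple as well. The second difficulty is the
crossing.

We deal with both by letting \emph{every} cell topple once per period, whatever
the data. The sand then returns by itself. A bit is represented by whether a
toppling happens on time or is late. Each cell now handles a stream of bits, so
two streams can cross by taking turns. The impossibility results of \cite{GG,CP}
do not apply, because they concern gates that start out stable.

Two of the ingredients have precedents. Delays drive the switches of Modanese and
Worsch \cite{MW}, and early and late signals encode bits in the single-use
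circuits that Montealegre and R\'{\i}os-Wilson \cite{MR} build for the majority
rule. Crossings controlled by oscillators were used by Goles and Montealegre
\cite{GM15} in planar majority networks. The main new step is
Lemma~\ref{lem:schedule}. It shows that almost any periodic timetable of
topplings is realized by a sandpile, and that delays in the timetable behave
exactly like the bits of a threshold network.

\subsection{Overview of the construction}

Following \cite{MW}, we build the simulation in layers.
\begin{description}
\item[Layer 0:] Sandpiles on regular directed graphs, which cover all automata
named above.
\item[Layer 1:] \emph{Schedules}, in which each toppling carries one bit.
\item[Layer 2:] Wires and gates, insulated by cells that are always on time.
\item[Layer 3:] A periodic network that computes a given CA and uses
\emph{clocks} in place of crossings.
\item[Layer 4:] The layout of this network on the lattice and the choice of the
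density.
\end{description}
The layers occupy Sections \ref{sec:l0} to \ref{sec:l4}.
Section~\ref{sec:easy} treats the densities at which simulation is impossible.

\section{Layer 0: The Sandpile Automaton}\label{sec:l0}

Let $G$ be a directed graph without loops in which every vertex, called a
\emph{cell}, has $d$ incoming and $d$ outgoing edges. Parallel edges are allowed
and are counted separately in all sums. For a function $f$ on the cells put
\[
 \Delta f(v)=\sum_{w\to v}f(w)-d\,f(v).
\]
A \emph{configuration} $c$ assigns to each cell a height in $\{0,\dots,2d-1\}$.
A cell is \emph{unstable} if its height is at least $d$, and \emph{stable}
otherwise. Writing $[\,\cdot\,]$ for the indicator of a condition, one step of
the sandpile automaton on $G$ is
\[
 F(c)=c+\Delta[c\ge d].
\]
The result is again a configuration. Replacing $c$ by $2d-1-c$ exchanges stable
and unstable cells, and $\Delta1=0$. Hence
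\begin{equation}\label{eq:compl}
 F(2d-1-c)=2d-1-F(c).
\end{equation}

A \emph{symmetric neighborhood} is a finite multiset
$\Nb\subset\Z^2\setminus\{0\}$ with $\Nb=-\Nb$. Its graph has an edge $v\to v+e$
for each $v\in\Z^2$ and $e\in\Nb$. The ordinary sandpile is the case
$\Nb=\{(\pm1,0),(0,\pm1)\}$.

The fungal automaton has the states $0,\dots,7$ and two maps $H$ and $V$. Under
$H$, every cell with at least four grains gives one grain to each of its two
horizontal neighbors. Under $V$ it does the same with its vertical neighbors. For
the update sequence $HV$, the CA under consideration is $V\circ H$.

Call the cell $(x,y)$ even or odd according to the parity of $x+y$. Let $G_{HV}$
be the graph in which each even cell has edges to its horizontal neighbors and
each odd cell has edges to its vertical neighbors. This graph has $d=2$. For a
configuration $c$ of $G_{HV}$, the definitions give
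\begin{equation}\label{eq:fungal}
\begin{aligned}
 H(c+2)&=F(c)+2&&\text{if all unstable cells of $c$ are even,}\\
 V(c+2)&=F(c)+2&&\text{if all unstable cells of $c$ are odd.}
\end{aligned}
\end{equation}

\section{Layer 1: Toppling on Schedule}\label{sec:l1}

Fix a \emph{delay} $\delta\in\{1,2\}$ and a \emph{period} $P\ge4$ divisible by
$\delta$. The value $\delta=2$ is needed only for the fungal automaton.

Suppose each cell $v$ has a \emph{phase} $\theta(v)\in\Z/P\Z$. An edge $w\to v$
is \emph{tight} if $\theta(v)=\theta(w)+1$. Let $j(v)$ be the number of tight
edges into $v$. We call $\theta$ a \emph{schedule} if
\begin{itemize}
\item $j(v)\ge1$ for every cell $v$, and
\item $\theta(v)\equiv\theta(w)+1\pmod\delta$ for every edge $w\to v$.
\end{itemize}
The second condition is void for $\delta=1$.

Give each cell a \emph{threshold} $k(v)\in\{1,\dots,j(v)\}$. The cell $v$ is
\emph{due} at the times $t\equiv\theta(v)\pmod P$. A \emph{run} assigns a bit
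$b_t(v)$ to each time $t\ge0$ and each cell $v$ due at $t$. The bits $b_0$ are
arbitrary, and
\begin{equation}\label{eq:run}
 b_{t+1}(v)=\Bigl[\ \sum_{w\to v\text{ tight}}b_t(w)\ge k(v)\Bigr].
\end{equation}
We want a sandpile in which $v$ topples in step $t$ if $b_t(v)=1$, and in step
$t+\delta$ if $b_t(v)=0$.

The \emph{age} $\alpha_t(v)\in\{0,\dots,P-1\}$ is the residue of $t-\theta(v)$.
For $t\ge\delta-1$, let $z_t(v)=1$ if $\alpha_t(v)<\delta$ and
$b_{t-\alpha_t(v)}(v)=0$, and let $z_t(v)=0$ otherwise. Thus $z_t$ marks the
cells that are overdue. Define
\begin{align*}
 \bar C_t(v)&=j(v)-k(v)+\#\{w\to v:\ \alpha_t(w)\le\alpha_t(v)\},\\
 C_t&=\bar C_t-\Delta z_t .
\end{align*}
The function $\bar C_t$ gives the heights after step $t$ if all cells are on
time. In $C_t$, the topplings of the overdue cells have been undone.

\begin{lemma}\label{lem:schedule}
For every run and every $t\ge\delta-1$, the function $C_t$ is a configuration and
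$F(C_t)=C_{t+1}$. A cell $v$ is unstable in $C_t$ if and only if either
\begin{itemize}
\item $\alpha_t(v)=\delta-1$ and $z_t(v)=1$, or
\item $\alpha_t(v)=P-1$ and $b_{t+1}(v)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $v$, and write $j=j(v)$, $k=k(v)$, $\alpha=\alpha_t$, and $z=z_t$. Every edge
$w\to v$ satisfies $\alpha(w)\equiv\alpha(v)+1\pmod\delta$. It is tight exactly
when this congruence holds modulo $P$. There are three cases.

\emph{Case $\delta-1\le\alpha(v)\le P-2$.} Every $w$ with $z(w)=1$ has
$\alpha(w)\le\alpha(v)$. Therefore
\[
 C_t(v)=j-k+d\,z(v)+\#\{w\to v:\ \alpha(w)\le\alpha(v),\ z(w)=0\}.
\]
No tight edge is counted in the last term, so this term lies between $0$ and
$d-j$. Hence $0\le C_t(v)-d\,z(v)\le d-1$. The cell is unstable exactly if
$z(v)=1$, which forces $\alpha(v)=\delta-1$.

\emph{Case $\alpha(v)=P-1$.} Here $z(v)=0$, and all $d$ edges are counted in
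$\bar C_t(v)$. The in-neighbors of age less than $\delta$ have age $0$, so they
are the tails of the tight edges. Let $y$ be the sum in \eqref{eq:run}. Then
$C_t(v)=j-k+d-(j-y)=d-k+y$. This lies in $\{0,\dots,2d-1\}$, and it is at least
$d$ exactly if $b_{t+1}(v)=1$.

\emph{Case $\delta=2$ and $\alpha(v)=0$.} All in-neighbors have odd age, so no
edge is counted in $\bar C_t(v)$. Those of age $1$ are the tails of the tight
edges. Let $y$ be the sum of $b_{t-1}(w)$ over these edges. Then $z(v)=[y<k]$ and
$C_t(v)=y-k+d\,[y<k]$, which lies in $\{0,\dots,d-1\}$.

This proves the claims about $C_t$. Now let $f=[C_t\ge d]$ and
$e=[\alpha_t=P-1]$. The description of the unstable cells gives
$z_{t+1}=z_t+e-f$. We also have $\bar C_{t+1}=\bar C_t+\Delta e$. Indeed, if
$e(v)=1$, then the count in $\bar C(v)$ changes from $d$ to $\sum_{w\to v}e(w)$.
If $e(v)=0$, then the count increases by this sum. Consequently
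\[
 C_{t+1}=\bar C_t+\Delta e-\Delta(z_t+e-f)=C_t+\Delta f=F(C_t).\qedhere
\]
\end{proof}

As an example, take the square lattice with $\delta=1$, $P=4$, and
$\theta(x,y)=x+y$. The tight edges into a cell come from its left and lower
neighbors, so $j=2$. If all cells are on time, the heights are as follows.
\begin{equation}\label{eq:table}
\begin{array}{l|cccc|c}
 \text{age}&0&1&2&3&\text{average}\\\hline
 \text{height for }k=2&0&2&2&4&2\\
 \text{height for }k=1&1&3&3&5&3
\end{array}
\end{equation}
The two averages will be the endpoints of the interval $(2,3)$.

\section{Layer 2: Wires and Gates}\label{sec:l2}

Let $\B$ be a network and $L$ a multiple of $P$. Represent the nodes of $\B$ by
distinct cells of $G$, and its edges by internally disjoint directed paths of
length $L$, called \emph{wires}. Let $K$ be the set of all cells on wires. Give
the cell at distance $i$ from the start of its wire the phase $i\bmod P$, so that
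all nodes have phase $0$. We call this an \emph{embedding} if the following two
conditions hold.
\begin{enumerate}
\item[(E1)] Every tight edge between two cells of $K$ leads from a cell of a wire
to the next cell of that wire.
\item[(E2)] The phases extend to a schedule in which every cell outside $K$ has a
tight incoming edge from a cell outside $K$.
\end{enumerate}

Condition (E2) will be checked by \emph{seeding}. Suppose some cells outside $K$,
the \emph{seeds}, have been given phases so that each seed has a tight incoming
edge from a seed. A directed cycle of length $P$ is an example. Suppose also that
every cell outside $K$ can be reached from a seed by a path that avoids $K$. Then
we can run a breadth-first search from the seeds and give each new cell the phase
of its parent plus one. If the wires and seeds are periodic, we run the search on
the quotient torus, and the resulting phases are periodic too.

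\begin{lemma}\label{lem:embed}
An embedding of $\B$ yields a configuration $C(x)$ for each state $x$ of $\B$,
with the following properties.
\begin{enumerate}
\item[(i)] $F^L(C(x))=C(\B(x))$.
\item[(ii)] The cell of a node is unstable in $C(x)$ exactly if the node holds $0$.
\item[(iii)] The bit of a node affects $C(x)$ only at cells reachable from that
node along at most $\delta$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j_0(v)$ be the number of tight edges into $v$ from outside $K$. For
$v\notin K$, choose any threshold in $\{1,\dots,j_0(v)\}$; this is possible by
(E2). For $v\in K$, put $k(v)=j(v)$ if $v$ is an \band{} gate, and
$k(v)=j_0(v)+1$ otherwise.

Define $b_0$ to be $x$ on the nodes, $0$ on the other cells of $K$ of phase $0$,
and $1$ on the cells of phase $0$ outside $K$. By induction, all bits of the run
outside $K$ equal $1$. By (E1), the rule \eqref{eq:run} on $K$ then says that the
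gates compute their functions and that every other cell copies the preceding cell
of its wire.

For $0<t<L$, the only cells of $K$ with $b_t=1$ are therefore those at distance
$t$ along a wire whose starting node held $1$. At time $L$, the nodes hold
$\B(x)$ and the other cells of $K$ that are due hold $0$. So $b_L$ is obtained
from $\B(x)$ in the same way as $b_0$ is from $x$.

Put $C(x)=C_{\delta-1}$. Since $P$ divides $L$, we have
$C_{\delta-1+L}=C(\B(x))$, and (i) follows from Lemma~\ref{lem:schedule}. The
nodes have age $\delta-1$ at time $\delta-1$, so the same lemma gives (ii).
Property (iii) follows from the formula for $C_t$.
\end{proof}

\section{Layer 3: Working With Clocks}\label{sec:l3}

We now turn a CA into a network without crossings. We may assume that the CA has
at least two states and a nonempty neighborhood.

\begin{lemma}\label{lem:network}
For every two-dimensional CA $A$ with state set $Q$, there are a network $\B$
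drawn without crossings and periodic under $\Z^2$, an integer $T_0\ge1$, and a
periodic set $Y$ of nodes with the following property.

For each $p\in\Z^2$ and $q\in Q$ there is a node $r(p,q)\notin Y$, called a
\emph{register}. The registers are distinct, $r(p,q)$ is the translate of
$r(0,q)$ by $p$, and it lies within distance $1/10$ of $p+(\frac12,\frac12)$. If
$X(a)$ is the state whose ones are at $Y\cup\{r(p,a(p)):p\in\Z^2\}$, then
\[
 \B^{T_0}(X(a))=X(A(a))\qquad\text{for all }a\in Q^{\Z^2}.
\]
\end{lemma}

\begin{proof}
\emph{A network with crossings.} The next value of $r(p,q)$ is a monotone formula
in the registers. It is the \bor, over all local patterns that $A$ maps to $q$,
of the \band{} of the registers that spell this pattern around $p$. To avoid an
empty \bor, add the term $r(p,q_1)\wedge r(p,q_2)$ for two fixed states
$q_1\ne q_2$; this term is $0$ on valid encodings.

Realize the formulas by gates and branches, periodically, and feed their results
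into the registers, which are copy nodes. Insert copy nodes so that all paths from
a register to the next register have the same length $D$. If initially only the
registers $r(p,a(p))$ hold $1$, then each update evaluates one level of the
formulas and leaves $0$ at all other levels. After $D$ updates, exactly the
registers $r(p,A(a)(p))$ hold $1$.

Draw this network periodically, with the registers at the required places and
with polygonal edges in general position. There are finitely many crossings per
period. At each of them exactly two strands meet; number them $0$ and $1$.

\emph{Removing the crossings.} Replace each crossing by an \bor{} gate $o$, a
branch $s$, and two \band{} gates $g_0,g_1$, connected by the edges $o\to s$,
$s\to g_0$, and $s\to g_1$. Both strands enter $o$, and strand $i$ continues from
$g_i$. Around a crossing the two incoming half-strands are next to each other, so
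this tree can be drawn without a crossing.

The second input of $g_i$ comes from a \emph{clock} drawn beside $g_i$. A clock is
a directed cycle consisting of a branch and a copy node, exactly one of which
holds $1$. Choose the initial state so that the branch feeding $g_i$ holds $1$
exactly at the times congruent to $i$ modulo $2$. Let $Y$ be the set of clock
nodes that initially hold $1$.

Every old edge has now become a path, which passes through three nodes $o,s,g_i$
at each of its crossings. Insert copy nodes before, between, and after these
triples so that
\begin{itemize}
\item wherever the path is strand $i$, the node $s$ has a position congruent to
$i$ modulo $2$, counted from the start of the path;
\item all paths have the same even length $E$.
\end{itemize}

Suppose that at time $0$ all new nodes outside the clocks hold $0$. We claim that
for $0<t<E$, the node at position $t$ of each path holds at time $t$ the initial
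bit of the start of that path, and that all other nodes outside the clocks hold
$0$. This follows by induction on $t$. The bits of the two strands reach $o$ at
times of different parity, so each finds the other input of $o$ at $0$. When the
bit of strand $i$ is at $s$, the clock of $g_i$ shows $1$ and the clock of
$g_{1-i}$ shows $0$. The bit therefore continues on its own strand only.

At time $E$, the old nodes have performed one update of the old network, the
clocks are back in their initial state, and all other nodes hold $0$. Thus
$T_0=DE$ works.
\end{proof}

\section{Layer 4: Layout of a Whole Automaton}\label{sec:l4}

Fix a CA $A$ and the network $\B$ of Lemma~\ref{lem:network}. One period of $\B$
is a fixed finite object, so the sizes of the constants below are irrelevant.

\subsection{Drawing the Network on the Grid}\label{sec:draw}

Consider a drawing of $\B$ without crossings that is periodic under a lattice
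$\Gamma\subseteq\Z^2$. All degrees are at most three. After an arbitrarily small
periodic perturbation, the edges therefore consist of horizontal and vertical
segments with rational endpoints. By rerouting in a small disc around a node, we
may also prescribe the distinct directions in which its edges leave it, provided
that we respect their cyclic order. Scale the drawing by an integer so that it
runs along the edges of the square grid.

We next make the lengths adjustable. Select, periodically, one unit segment on
each edge, and scale again by a large multiple $\kappa$ of $12$. On the middle
third of each selected segment, put a comb of $\kappa/12$ rectangular
\emph{teeth} of width $2$ and height $2$, separated by gaps of width $2$. The
teeth can be raised independently up to height $\kappa/4$ without meeting
another comb or another edge.

Every edge now has even length $O(\kappa)$. Raising a tooth by one adds $2$ to the
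length and leaves the turns of the edge unchanged. This can be done
$\Omega(\kappa^2)$ times on each edge. For large $\kappa$ we can thus give all
edges the same length $\ell$.

We call the result the \emph{coarse drawing}. It is periodic under $\mu\Gamma$,
where $\mu$ is the total scaling factor.

\subsection{Symmetric Neighborhoods}\label{sec:sym}

Let $\Nb$ be a symmetric neighborhood that is not contained in a line. Choose
$e_1,e_2\in\Nb$ maximizing $h=|\det(e_1,e_2)|$, and use $e_1,e_2$ as coordinates
on the lattice $\Lambda=\Z e_1+\Z e_2$. By Cramer's rule, both coordinates of
every vector of $\Nb$ have absolute value at most $1$. So the edges of $G$ within
$\Lambda$ are those of a square grid, possibly with multiplicities and possibly
together with diagonals of unit squares.

Since $h\Z^2\subseteq\Lambda$, the drawing of $\B$ scaled by $h$ is periodic under
a sublattice of $\Lambda$. Construct a coarse drawing from it in the coordinates
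of $\Lambda$, and scale this by a multiple $\lambda$ of $4$. We obtain wires of
length $L=\lambda\ell$. They run along the lines of the grid of mesh $\lambda$
and are periodic under $m\Z^2$, where $m=h\mu\lambda$. Take $\delta=1$ and $P=4$.

\emph{Condition} (E1). Two cells of $K$ that are joined by a grid edge are
consecutive on a wire. The edge in the backward direction changes the phase by
$-1$, so it is not tight. The phase of a cell of $K$ has the same parity as the
sum of its coordinates. Hence diagonal edges are not tight either.

\emph{Condition} (E2). Each face of the grid of mesh $\lambda$ contains the cells
with local coordinates $(x,y)$, $1\le x,y\le\lambda-1$, and none of them is in
$K$. In each face, take as seeds the cells
\begin{equation}\label{eq:seed}
 (2,2),\ (1,2),\ (1,1),\ (2,1)\qquad\text{with phases }0,1,2,3.
\end{equation}
They reach the whole face. A cell outside $K$ on a grid line is either adjacent
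to a face or is an unused vertex of the coarse grid. In the second case its four
grid neighbors are outside $K$ and adjacent to faces. So the seeds reach all of
$\Lambda\setminus K$ while avoiding $K$. Every other coset of $\Lambda$ is
connected and disjoint from $K$, and we seed it with a translate of the same
cycles.

Apply Lemma~\ref{lem:embed} with periodic thresholds, and put $\tau=LT_0$. Then
\[
 F^\tau\bigl(C(X(a))\bigr)=C\bigl(X(A(a))\bigr).
\]
If the perturbation in Section~\ref{sec:draw} is small and $m$ is large, then the
registers $r(p,\cdot)$ and all cells within two edges of them lie in the block
$mp+\{0,\dots,m-1\}^2$. By (iii) and periodicity, the content of this block in
$C(X(a))$ is $\varphi(a(p))$ for a map $\varphi$ that does not depend on $p$. By
(ii), the only stable register in $\varphi(q)$ is the one for $q$, so $\varphi$
is injective. Hence $F$ simulates $A$. This proves universality in
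Theorem~\ref{thm:other}(a), and in particular for the ordinary sandpile.

\subsection{Choosing the Density}

Now let $\Nb$ be the von Neumann neighborhood, so that $\Lambda=\Z^2$ and
$m=\mu\lambda$. Let $\rho\in(2,3)$ be rational. We keep the coarse drawing fixed
and let $\lambda$ grow.

Changing the bit of a register $r$ from $0$ to $1$ adds $\Delta\mathbf 1_r$ to the
configuration. This function is supported in the block of $r$ and has sum zero.
So all blocks $\varphi(q)$ contain the same number of grains.

In each face, add to the seeds \eqref{eq:seed} the rectangle
$R=\{3,\dots,\lambda-1\}\times\{2,\dots,\lambda-1\}$, with phases $x+y\bmod4$. The
corner $(3,2)$ has a tight edge from $(2,2)$. Every other cell of $R$ has a tight
edge from its left or lower neighbor in $R$. So this is again a valid set of
seeds.

Call a cell \emph{inner} if it and its four neighbors lie in $R$. All but
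$O(\mu^2\lambda)$ cells of a block are inner. An inner cell has $j=j_0=2$, so the
proof of Lemma~\ref{lem:embed} allows either threshold for it, and its height is
given by \eqref{eq:table}. If all inner cells have threshold $2$, a block contains
$2m^2+O(\mu^2\lambda)$ grains. Lowering the threshold of one inner cell to $1$,
in all blocks simultaneously, adds one grain per block and leaves the run
unchanged. We thus reach every number of grains between $2m^2+O(\mu^2\lambda)$
and $3m^2-O(\mu^2\lambda)$.

For a large $\lambda$ divisible by $4$ and by the denominator of $\rho$, one of
these numbers is $\rho m^2$. Finally, by \eqref{eq:compl}, the blocks
$7-\varphi(q)$ give a simulation at density $7-\rho$. This proves the ``if'' part
of Theorem~\ref{thm:univ}.

\subsection{The Fungal Automaton}

Divide $G_{HV}$ into $2\times2$ \emph{tiles} whose lower left cells have even
coordinates. Assign the \emph{classes} $0,1,2,3$ to the cells of a tile
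counterclockwise, starting at the lower left. Every edge of $G_{HV}$ increases the
class by one modulo $4$, and the even cells are those of even class. Each tile is
a directed $4$-cycle. It has exactly one edge to and one edge from each adjacent
tile:
\[
\begin{array}{l|cccc}
 \text{class}&0&1&2&3\\\hline
 \text{receives an edge from the}&\text{south}&\text{east}&\text{north}&\text{west}\\
 \text{sends an edge to the}&\text{west}&\text{south}&\text{east}&\text{north}
\end{array}
\]
A path of tiles therefore determines a directed path of cells. That path uses four
cells of a tile in which it goes straight, one cell where it turns left, and three
cells where it turns right.

Take $\delta=2$ and $P=12$. In the coarse drawing, prescribe the directions at the
nodes as follows. A copy node is traversed from west to east. A gate has its
inputs in the west and south and its output in the east. A branch has its input
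in the north and its outputs in the south and west. The two inputs of a gate are
interchangeable, as are the two outputs of a branch, so the cyclic orders can be
respected.

Scale the coarse drawing by $4$, and read its grid points as tiles. Represent each
node by the cell of class $0$ in its tile. By the table, the wires at a node meet
exactly in this cell, and together they use all four cells of its tile.

\emph{Lengths.} The wires must have equal lengths in cells, so we adjust the teeth
anew. Every wire runs from class $0$ to class $0$. Its length is therefore a
multiple of $4$, and it is $O(\kappa)$ before any tooth is raised. Consider
replacing an upper corner of a tooth in the coarse drawing by the grid point
diagonally inside it. This keeps the number of tiles and adds one left turn and
one right turn, so it shortens the wire by $3+1=4$. Doing so on at most seven
teeth makes the length a multiple of $32$. Raising one of the other teeth by one
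adds eight straight tiles, that is, $32$ cells. For large $\kappa$, all wires can
thus be given the same length $L$, a multiple of $96$.

\emph{Condition} (E1). Two tiles that meet $K$ are adjacent only if they are
consecutive on a wire. Hence an edge between cells of $K$ that is not a wire edge
is of one of two types. It may close the cycle in a tile all of whose cells are
used. Or it may lead from a tile back to the preceding tile of a wire, namely from
the cell after the entry cell to the cell before the exit cell. In both cases the
edge is the fourth side of a unit square whose other three sides are consecutive
wire edges. It changes the phase by $-3$, and so it is not tight modulo $12$.

\emph{Condition} (E2). Each face of the scaled grid contains $3\times3$ unused
tiles. A clockwise loop through $2\times2$ of them makes four right turns and is a
directed cycle of length $12$. Use these cycles as seeds, with phases congruent to
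the classes modulo $4$. As in Section~\ref{sec:sym}, they reach all unused tiles,
and hence all cells of these tiles, while avoiding $K$.

The remaining cells outside $K$ lie in tiles where a wire turns. In such a tile
they form a directed path that begins just after the exit cell. By the table, the
first cell of this path receives an edge from the tile opposite to the exit. That
tile is unused, because the wire turns. So all cells outside $K$ are reached. All
phases are congruent to the classes modulo $4$, so they form a schedule for
$\delta=2$.

By Lemma~\ref{lem:schedule}, the unstable cells of $C_t$ have odd age. They are
therefore even cells when $t$ is odd and odd cells when $t$ is even. Since
$C(x)=C_1$, equation \eqref{eq:fungal} gives
\[
 (V\circ H)^{L/2}\bigl(C(x)+2\bigr)=C(\B(x))+2 .
\]
The division into blocks is as in Section~\ref{sec:sym}. This proves universality
in Theorem~\ref{thm:other}(b).

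\subsection{The Reduction}

The prediction problems of Theorems \ref{thm:pred} and \ref{thm:other} are in
$\PSPACE$ by step-by-step simulation.

For hardness, fix a deterministic Turing machine that decides a
$\PSPACE$-complete language in linear space. Let $A$ be a CA that runs this
machine along a row and finally keeps the first tape cell in a state
$q_{\mathrm{yes}}$ or $q_{\mathrm{no}}$. An input for the machine gives a
configuration $a$ on a torus of linear side length $n$. The machine has halted
after $2^{\gamma n}$ steps, for a constant $\gamma$.

The reduction outputs $\varphi(a)$, the time $\tau2^{\gamma n}$, and the register
for $q_{\mathrm{no}}$ in the block of the first tape cell. By
Lemma~\ref{lem:embed}(ii), this cell is unstable at that time exactly if the
machine accepts. For the complemented blocks we use the register for
$q_{\mathrm{yes}}$ instead. The map $\varphi$ is fixed, so the reduction needs
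only logarithmic space. If the simulation is at density $\rho$, the torus of side
$mn$ receives exactly $\rho(mn)^2$ grains. This proves all hardness claims.

Taking for $A$ a CA that runs a universal Turing machine on a blank background,
and signals at the origin when it halts, we also obtain the following.

\begin{corollary}
There are a doubly periodic configuration $C$ of the ordinary sandpile, a cell
$y$, and an integer $\tau$ for which the following problem is undecidable: given a
configuration that differs from $C$ in finitely many cells, is $y$ stable at some
time divisible by $\tau$?
\end{corollary}

\section{The Remaining Densities}\label{sec:easy}

Consider the ordinary sandpile on a torus with $N=n^2$ cells and $M$ grains. Let
$c_t=F^t(c_0)$ and $f_t=[c_t\ge4]$, and let $u_t=f_0+\dots+f_{t-1}$ count the
topplings. Then $c_t=c_0+\Delta u_t$.

Call $c_0$ \emph{linear} if its counts satisfy one of the two recursions
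\[
 u_{t+1}(v)=\min_w\bigl(g(v,w)+u_t(w)\bigr),\qquad
 u_{t+1}(v)=\max\Bigl(u_t(v),\ \max_w\bigl(g(v,w)+u_t(w)\bigr)\Bigr)
\]
for all $t\ge0$. Here $w$ ranges over the neighbors of $v$, and the numbers
$g(v,w)\in\{-1,0,1\}$ do not depend on $t$.

\begin{lemma}\label{lem:easy}
Suppose that $M\le2N$ or $3N\le M\le\frac72N$. Within a number of steps polynomial
in $N$, the orbit reaches a configuration that is fixed by $F^2$ or is linear.
This configuration, and in the second case the recursion, can be found in
polynomial time.
\end{lemma}

The first range is handled by arguments of Bj\"orner, Lov\'asz, and Shor
\cite{BLS} and Tardos \cite{Tardos}. The min-recursion is the edge reversal
dynamics of Barbosa and Gafni \cite{BG}. That the eventual period is $2$ for
$3N<M<4N$ is a theorem of Wang and Lannan \cite{WL}, conjectured in \cite{JLW}. We
give a full proof of the lemma because we also need the time bound and the case
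$M=3N$. The summation in it is in the style of the energy method for threshold
networks \cite{GFP}.

\begin{proof}
We first bound the differences between toppling counts. Let $u$ count the
topplings in some interval of time, so that $|\Delta u|\le7$. If $v$ and $w$ are
neighbors with $u(v)>u(w)$, then summing $-\Delta u$ over the set
$\{u\ge u(v)\}$ gives $u(v)-u(w)\le7N$. Hence
\begin{equation}\label{eq:osc}
 \max u-\min u\le7N^2 .
\end{equation}

\paragraph{At most $2N$ grains.}
Let $t=7N^3+1$. If $c_t$ has no unstable cell, we are done. Otherwise some cell
toppled in every earlier step. Then one cell toppled more than $7N^2$ times, and
by \eqref{eq:osc} every cell has toppled.

Let $\pi(v)<t$ be the last time with $f_{\pi(v)}(v)=1$, and put
$g(v,w)=[\pi(w)\ge\pi(v)]$. Then $c_t(v)\ge\sum_wg(v,w)$ and
$g(v,w)+g(w,v)\ge1$. The torus has $2N$ undirected edges, so all these
inequalities are equalities.

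Restart time at $t$, and put $g_s(v,w)=g(v,w)+u_s(w)-u_s(v)$. Then
$c_s(v)=\sum_wg_s(v,w)$ and $g_s(v,w)+g_s(w,v)=1$. Suppose $g_s$ takes values in
$\{0,1\}$. Then $v$ topples exactly if $g_s(v,w)=1$ for all $w$. In that case no
neighbor of $v$ topples, and these four values become $0$. By induction, $g_s$
always takes values in $\{0,1\}$ and $f_s(v)=\min_wg_s(v,w)$. This is the
min-recursion.

\paragraph{Pauses and repeats.}
From now on let $\rho=M/N\in[3,\frac72]$. For $t\ge1$ put $s_t=1-f_{t-1}-f_t$. We
say that $v$ has a \emph{pause} at $t$ if $s_t(v)=1$, and a \emph{repeat} if
$s_t(v)=-1$. If no cell has either at time $t$, then
$c_{t+1}=c_{t-1}+\Delta1=c_{t-1}$, and we are done.

The function $c_t-\rho$ has sum zero, we have $f_{t-1}+f_t=u_{t+1}-u_{t-1}$, and
$\Delta$ is symmetric. With the standard inner product this gives
\begin{align*}
 \sum_{t=1}^T\langle s_t,\rho-c_t\rangle
 &=\sum_{t=1}^T\langle u_{t+1}-u_{t-1},\ c_0-\rho+\Delta u_t\rangle\\
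 &=\langle u_{T+1}+u_T-u_1,\ c_0-\rho\rangle+\langle u_{T+1},\Delta u_T\rangle .
\end{align*}
Both $c_0-\rho$ and $\Delta u_T$ have sum zero and are bounded by $7$ in absolute
value. By \eqref{eq:osc}, the right side is $O(N^3)$, uniformly in $T$. On the
left, a pause contributes at least $\rho-3$ and a repeat at least $4-\rho$. So the
whole orbit contains $O(N^3)$ repeats. If $M>3N$, then $\rho-3\ge1/N$, and the
orbit contains $O(N^4)$ pauses. In that case some time of order $N^4$ or less has
neither a pause nor a repeat.

\paragraph{Exactly $3N$ grains.}
Among the first $O(N^6)$ times there is a window of $14N^3+1$ consecutive times
without a repeat. By \eqref{eq:osc}, the numbers of pauses of two cells in this
window differ by at most $14N^2$. If some cell has no pause in the window, then
the window contains at most $14N^3$ pauses. Some time in it then has none, and we
are done.

So assume that every cell has a pause in the window. Let $t$ be the last time of
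the window, and let $\pi(v)\le t$ be the time of the last pause of $v$ in it.
Write $u_{[i,i')}=u_{i'}-u_i$ and define
\[
 g(v,w)=u_{[\pi(v),t)}(w)-u_{[\pi(v),t)}(v).
\]
Since $v$ is stable at time $\pi(v)$,
\begin{equation}\label{eq:upper}
 c_t(v)\le3+\sum_wg(v,w).
\end{equation}
From $\pi(v)$ to $t$, the cell $v$ alternates between not toppling and toppling,
beginning with the former. So it topples $\lfloor h/2\rfloor$ times in the first
$h$ of these steps. Any cell topples at most $\lceil h/2\rceil$ times in $h$
consecutive steps of the window.

Let $v$ and $w$ be neighbors with $h=\pi(w)-\pi(v)\ge0$. Then
\[
 g(v,w)+g(w,v)=u_{[\pi(v),\pi(w))}(w)-\lfloor h/2\rfloor\le0 .
\]
The inequality is trivial for $h=0$. For $h>0$ it holds because $w$ does not
topple at time $\pi(w)-1$, and $\lceil(h-1)/2\rceil=\lfloor h/2\rfloor$. Now sum
\eqref{eq:upper} over all cells. Since $M=3N$, equality holds in
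\eqref{eq:upper} and $g$ is antisymmetric.

The bounds on the numbers of topplings also show that $g(v,w)\le1$. If
$g(v,w)=1$, then $t-\pi(v)$ is odd and $w$ topples as often as possible in
$[\pi(v),t)$. In that case $f_t(v)=1$ and $f_{t-1}(w)=1$. A cell $v$ with
$g(v,w)=1$ and $g(v,w')=-1$ would thus have a repeat at $t$, which is excluded.
Hence the following holds for $c=c_t$:
\begin{itemize}
\item[$(*)$] $g$ is antisymmetric with values in $\{-1,0,1\}$, we have
$c(v)=3+\sum_wg(v,w)$, and no cell $v$ has both $1$ and $-1$ among its values
$g(v,\cdot)$.
\end{itemize}
Under $(*)$, a cell $v$ topples exactly if one of its values is $1$. One step
replaces $g(v,w)$ by $g(v,w)+f(w)-f(v)$, where $f$ marks the toppling cells. This
turns all nonzero values into $0$. A new value $1$ at $v$ requires $f(v)=0$, and a
new value $-1$ requires $f(v)=1$. So $(*)$ is preserved. After restarting time at
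$t$, we therefore have
\[
 f_s(v)=\max\Bigl(0,\ \max_w\bigl(g(v,w)+u_s(w)-u_s(v)\bigr)\Bigr)
\]
for all $s$. This is the max-recursion.

In all cases, the data we used can be read off a direct simulation for
polynomially many steps.
\end{proof}

Let $\rho\in[0,7]$ lie outside $(2,3)\cup(4,5)$, and let
$M=\lfloor\rho N\rfloor$. By \eqref{eq:compl} we may replace $M$ by $7N-M$, so
Lemma~\ref{lem:easy} applies.

\paragraph{Prediction.}
If $T$ is smaller than the time found in the lemma, we simulate directly. If the
orbit reaches a configuration fixed by $F^2$, only the parity of the remaining
time matters. Otherwise the recursion is multiplication by a fixed $N\times N$
matrix over the min-plus or max-plus semiring. Repeated squaring computes the
toppling counts, using integers of $O(\log T)$ bits, and the counts determine the
configuration. This completes the proof of Theorem~\ref{thm:pred}.

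\paragraph{No universality.}
The matrix $W$ of the recursion is irreducible because the torus is connected. We
use the cyclicity theorem for such matrices \cite[Section~3.7]{BCOQ}. It says
that, for all large $t$, the semiring power $W^{t+\sigma}$ is obtained from $W^t$
by adding one constant to all entries. Here $\sigma$ is the least common multiple
of the cyclicities of the strongly connected components of the critical graph of
$W$. These components are vertex-disjoint, so their cyclicities are positive
integers with sum at most $N$. By Landau's theorem \cite{Landau}, the least common
multiple of such integers is $2^{O(\sqrt{N\log N})}$. Adding a constant to $u_t$
does not change $c_t$. Hence every cycle of $F$ with $M$ grains has length
$2^{O(\sqrt{N\log N})}$.

On the other hand, there is a CA $A$ with a cycle of length at least $2^{n^2}$ on
every large $n\times n$ torus. In it, a head moves back and forth along a marked
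path through all cells and increments a binary counter stored there. A simulation
of $A$ at density $\rho$ would give a cycle of $F$ of at least this length on a
torus with $N=m^2n^2$ cells and $\rho N$ grains. For large $n$ this contradicts
the bound above, and the proof of Theorem~\ref{thm:univ} is complete.

\section{Summary}

The ordinary two-dimensional sandpile automaton simulates every two-dimensional
cellular automaton, including every fungal automaton. It does so exactly at the
rational densities in $(2,3)\cup(4,5)$. Prediction on tori is $\PSPACE$-complete
at these densities and in $\Ptime$ at all others. Universality extends to all
symmetric neighborhoods that span the plane and to the fungal automaton with
update sequence $HV$. We leave open the universality of fungal automata with other
update sequences, as well as the question of Moore and Nilsson about final
configurations.

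\end{document}
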